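\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\title{The optimal quadratic bound for subset products\\ in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newenvironment{proof}{\par\medskip\noindent{\bf Proof: }}
  {\unskip\hfill$\Box$\par\bigskip}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1: }}
  {\unskip\hfill$\Box$\par\bigskip}

\newcommand\stab{\mathop{\mathit{stab}}}
\def\zet{\mathbb{Z}}
\def\er{\mathbb{R}}
\def\eps{\varepsilon}
\def\ceil#1{\lceil #1 \rceil}
\def\floor#1{\lfloor #1 \rfloor}
\def\gen#1{\langle #1 \rangle}

\begin{document}
\maketitle

\begin{abstract}
For a finite subset $A$ of a group, not necessarily abelian, write
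$\Pi(A)$ for the set of products of distinct elements of $A$ taken in
any order. Let $H$ be the stabilizer of $\Pi(A)$ and put
$m=|A\setminus H|$. We show that $|\Pi(A)|\ge |H|+\frac14m(m+2)$ once
$m$ exceeds an absolute constant, and this is best possible. DeVos,
Goddyn, Mohar and \v{S}\'amal had obtained $|H|+\frac1{64}m^2$ for
abelian groups. When $|H|$ is small compared with $m$ we find the exact
minimum and the shape of the extremal sets. The proof goes through a
structure theorem which remains informative until $|\Pi(A)|$ has order
$|A|^3$.
\end{abstract}

\leftline{{\bfseries Keywords:\enspace}
  subset sums, subset products, non-abelian groups}
\leftline{{\bfseries MSC:\enspace} 11B13, 11P70, 20D60}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $G$ is an arbitrary group, written multiplicatively. For
$X,Y\subseteq G$ we put $XY=\{xy:x\in X,\ y\in Y\}$, and $X^j$ is the
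product of $j$ copies of $X$. The \emph{stabilizer} of $X$ is the
subgroup $\stab(X)=\{g\in G: gX=X=Xg\}$. A set $S$ is \emph{symmetric}
if it is finite and $1\in S=S^{-1}$. A \emph{word} in a finite set $A$
is a product of distinct elements of $A$, its \emph{letters}, in any
order; the empty word is allowed. We denote by $\Pi(A)$ the set of
values of all words in $A$. In an abelian group this is the familiar
set of subset sums.

Erd\H{o}s and Heilbronn \cite{EH} discovered that $|\Pi(A)|$ grows
quadratically with $|A|$ in groups of prime order, until the group is
filled. In general one must allow for subgroups, and the next theorem
shows that in an abelian group only the stabilizer matters.

\begin{theorem}[DeVos, Goddyn, Mohar, \v{S}\'amal \cite{DGMS}]
\label{dgms_thm}
If $A$ is a finite subset of an abelian group and $H=\stab(\Pi(A))$,
then $|\Pi(A)|\ge |H|+\frac1{64}|A\setminus H|^2$.
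\end{theorem}

The set $\{\pm1,\ldots,\pm s\}\subseteq\zet$ shows that the constant
cannot exceed $\frac14$, and Griffiths \cite{Gr} improved it to
$\frac14-o(1)$. Balandraud, Girard, Griffiths and Hamidoune \cite{BGGH}
conjectured the exact bound $1+\frac14|A|(|A|+2)$ for sets of
nonidentity elements of a finite abelian group with $H$ trivial. They
proved it, up to an additive constant of $2$, when $A=A^{-1}$ and the
group has odd order. The related problem for large zero-sum-free sets
was recently solved by Liu \cite{Liu} and by Han, Liu and Zhong
\cite{HLZ}.

All of this concerns abelian groups. Olson \cite{Ol} carried the method
of Erd\H{o}s and Heilbronn over to arbitrary groups, and obtained a
quadratic bound with constant $\frac19$ for sets in which no nonempty
word equals $1$. However, we know of no non-abelian version of
Theorem~\ref{dgms_thm}. Its proof uses Kneser's theorem, together with
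the fact that $\stab(\Pi(A))$ can only grow with $A$, and both fail
without commutativity. For instance, if $s,t$ are involutions generating
an infinite dihedral group, then $\Pi(\{s\})$ is a subgroup, while
$\Pi(\{s,t\})$ has trivial stabilizer.

Our main theorem removes commutativity and gives the optimal bound for
all large sets. For integers $h\ge1$ and $m\ge0$ define
\begin{equation}\label{F_eq}
 F(h,m)=h+h\sum_{i=1}^m\Bigl\lceil\frac{i}{2h}\Bigr\rceil
       =h+\frac{m^2}4+\frac{mh}2+\frac{r(2h-r)}4,
\end{equation}
where $r$ is the remainder of $m$ modulo $2h$.

\begin{theorem}\label{main_thm}
There are absolute constants $m_0$ and $c>0$ with the following
property. Let $A$ be a finite subset of any group, let
$H=\stab(\Pi(A))$, and suppose that $m=|A\setminus H|\ge m_0$. Then
$$
   |\Pi(A)|\ge |H|+\tfrac14\,m(m+2).
$$
If in addition $|H|\le cm$, then $|\Pi(A)|\ge F(|H|,m)$, and equality
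here implies that, for some integer $u$ and some $g$ normalizing $H$,
\begin{equation}\label{ext_eq}
 \bigcup_{|i|\le u}g^iH\ \subseteq\ A\cup H\ \subseteq
 \bigcup_{|i|\le u+1}g^iH .
\end{equation}
\end{theorem}

The value $F(h,m)$ is attained for all $h$ and $m$: take
$G=\gen g\times H$ with $g$ of infinite order, and a set $A\supseteq H$
satisfying (\ref{ext_eq}). In particular the first bound is sharp, as
$F(1,m)=1+\ceil{\frac14m(m+2)}$. Since $H\subseteq\Pi(A)$, that bound
holds for sets of every size up to an absolute additive constant. We do
not prove the exact bound for $m<m_0$, and we give no value for $m_0$.
Nor do we determine the best dependence on $|H|$ when $|H|>cm$.

Vu \cite{Vu} proved that $O(\sqrt n)$ units of $\zet/n\zet$ represent
every residue as a subset sum, and Theorem~\ref{dgms_thm} shows that
$8\sqrt n$ suffice. We obtain a version for all finite groups. The sets
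$\{\pm1,\ldots,\pm s\}$ modulo a prime show that it is sharp up to an
additive constant.

\begin{corollary}
Let $G$ be a finite group of sufficiently large order. If
$A\subseteq G$ has at least $2\sqrt{|G|}-1$ elements outside each proper
subgroup, then $\Pi(A)=G$.
\end{corollary}

\begin{proof}
Otherwise $\stab(\Pi(A))$ is a proper subgroup, and
Theorem~\ref{main_thm} gives $|\Pi(A)|>\frac14(m+1)^2\ge|G|$.
\end{proof}

Our second theorem describes sets far beyond the quadratic range. A
\emph{frame} consists of a group $L\le G$, a finite normal subgroup $K$
of $L$, an element $g\in L$, and a subgroup $B$, called the
\emph{base}, such that $L=\gen gB$ and one of the following holds.
\begin{itemize}
\item $B=K$. The frame is then \emph{cyclic}.
\item $B=K\cup tK$, where $t\notin\gen gK$ and $tgt^{-1}\in g^{-1}K$.
The frame is then \emph{dihedral}.
\end{itemize}
A \emph{progression} is a set of the form
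$[\alpha,\beta]=\bigcup_{\alpha\le i\le\beta}g^iB$ in some frame. Every
finite subgroup $L$ is a progression in the \emph{trivial frame}, which
has $K=B=L$ and $g=1$.

\begin{theorem}\label{structure_thm}
There is an absolute constant $c'>0$ such that for every finite
$A\subseteq G$ there exist $T\subseteq A$, a progression $Q$, and
$x,y\in G$ with
$$
 \Pi(T)\subseteq Q,\qquad xQy\subseteq\Pi(A),\qquad
 |\Pi(A)|\ge c'\,|A|\cdot|A\setminus T|^2 .
$$
\end{theorem}

Thus $T$ contains almost all of $A$ whenever $|\Pi(A)|=o(|A|^3)$. The
inequality is optimal apart from the constant. Indeed, let $E$ be a
nonempty subset of a finite group $K$, and consider
$A=(K\times\{0\})\cup(E\times\{e_1,e_2\})$ in $K\times\zet^2$. Then
$|\Pi(A)|=|K|(|E|+1)^2$, and $T$ must omit at least $|E|$ elements.
Long progressions in sets of subset sums were found by Szemer\'edi and
Vu \cite{SV}. The closest result we know is due to Carpenter, Defant and
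Kravitz \cite{CDK}. They describe the $n$-element sets of reals with
$O(n^2)$ subset sums, and show that $n$ points of $\er^2$ with $o(n^3)$
subset sums lie mostly on a line.

We rely on two results about growth. Each is the case $d=2$ of the
statement cited.

\begin{theorem}[{Breuillard, Green, Tao \cite[Corollary 11.5]{BGT}}]
\label{bgt_thm}
There are constants $j_0$ and $d$ such that, if a symmetric set $S$
generates $L$ and $|S^j|\le j^2|S|$ for some $j\ge j_0$, then $L$ has
normal subgroups $N\le\Gamma$ for which $N\subseteq S^j$,
$[L:\Gamma]\le d$, and $\Gamma/N$ is nilpotent of class at most $d$
with at most $d$ generators.
\end{theorem}

\noindent(Normality of $\Gamma$ can be arranged by intersecting its
conjugates.)

\begin{theorem}[{Tao, Vu \cite[Theorem 1.21]{TV}}]\label{tv_thm}
There is a positive integer $M_0$ with the following property. If $D$ is
a finite nonempty subset of an abelian group and $M_0|D^l|\le l^2|D|$,
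then there is a set $R=\{u^i:|i|\le\ell\}K$, with $K$ a finite subgroup
and $\ell\ge1$ an integer, such that $D^l$ contains a translate of $R$
and lies in a translate of $R^{M_0}$. Here $u=1$ is allowed.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}

We prove Theorem~\ref{structure_thm} first, in the more precise form of
Lemma~\ref{structure_lem}. As in \cite{EH} and \cite{DGMS}, we build a
set of words greedily. When no remaining letter enlarges it much, the
remaining letters generate a group of subquadratic growth, and this
provides the frame.

To deduce Theorem~\ref{main_thm} we must show that few elements of $A$
lie in the base. Since stabilizers are not inherited, we do this by
rewriting words (Lemma~\ref{rewrite_lem}). It follows that a nearly
extremal set almost fills a cyclic progression
(Lemma~\ref{stability_lem}), and there we can count exactly
(Lemma~\ref{exact_lem}). All implied constants are absolute.

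For a finite nonempty set $X\subseteq G$, put
$\Delta_X(z)=|Xz\setminus X|$. The next observation goes back to
\cite{EH}, and it applies equally to $|zX\setminus X|$.

\begin{observation}\label{eh_obs}
We have $\Delta_X(z^{-1})=\Delta_X(z)$ and
$\Delta_X(zz')\le\Delta_X(z)+\Delta_X(z')$. Every set of at least $2|X|$
elements contains some $z$ with $\Delta_X(z)\ge\frac12|X|$.
\end{observation}

\begin{proof}
We have $|Xz^{-1}\cap X|=|X\cap Xz|$ and
$|Xzz'\setminus X|\le|Xzz'\setminus Xz'|+|Xz'\setminus X|$. The last
assertion follows from $\sum_z|Xz\cap X|=|X|^2$.
\end{proof}

\begin{observation}\label{growth_obs}
If $S$ is symmetric and $S^r\ne\gen S$, then $|S^r|\ge\frac r3|S|$.
\end{observation}

\begin{proof}
Choose $x_i$ at distance $i$ from $1$ in the Cayley graph of $S$, for
$0\le i\le r$. The sets $x_{3i}S$ with $3i<r$ are disjoint subsets of
$S^r$.
\end{proof}

The following lemma is a variant of Olson's argument \cite{Ol}.

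\begin{lemma}\label{cover_lem}
Let $U$ be a finite subset of a group $K$, with $|\Pi(U)|\le p$. If
every proper subgroup of $K$ misses at least $30\sqrt p$ elements of
$U$, then $K=\Pi(R)$ for some $R\subseteq U$ with $|R|\le10\sqrt p$.
\end{lemma}

\begin{proof}
Assume $K\ne\{1\}$. Let $V$ arise from $U$ by deleting at most
$10\sqrt p$ elements. Then $S=V\cup V^{-1}\cup\{1\}$ generates $K$ and
$|S|\ge20\sqrt p$. Suppose that $X\subseteq\Pi(U)$ and
$1\le|X|\le\frac12|K|$, and put $r=\ceil{6|X|/|S|}\le\sqrt{|X|}$.
Observation~\ref{growth_obs} gives $|S^r|\ge2|X|$. By
Observation~\ref{eh_obs}, some $a\in V$ has
$\Delta_X(a)\ge|X|/(2r)\ge\frac12\sqrt{|X|}$, whence
$\sqrt{|X\cup Xa|}\ge\sqrt{|X|}+\frac15$.

Starting from $X=\{1\}$ and using a new letter at each step, we
therefore reach $|X|>\frac12|K|$ within $5\sqrt p$ steps. Build a second
such set $X'$ from unused letters. Then $XX'=K$.
\end{proof}

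Next we show how a frame arises. This is essentially the
one-dimensional case of the structure theory of Tessera and Tointon
\cite{TT}; we derive the form we need from Theorems \ref{bgt_thm}
and~\ref{tv_thm}.

\begin{lemma}\label{frame_lem}
There are $c_1>0$ and a positive integer $M_1$ such that, if $S$ is
symmetric and $|S^j|\le c_1j^2|S|$, then $L=\gen S$ has a frame in which
$S\subseteq[-v,v]\subseteq S^{M_1j}$ for some integer $v\ge0$.
\end{lemma}

\begin{proof}
We take $c_1$ sufficiently small, so $j\ge c_1^{-1/2}$ is large. Put
$r=\floor{j/2}$. If $N$ is normal in $L$ and $\bar S$ is the image of
$S$ in $L/N$, then $|S^j|\ge|\bar S^r|\,|S^r\cap N|$ and
$|S|\le|\bar S|\,|S^2\cap N|$. Hence
\begin{equation}\label{quot_eq}
 \frac{|\bar S^r|}{|\bar S|}\cdot\frac{|S^r\cap N|}{|S^2\cap N|}
 \le c_1j^2 .
\end{equation}
In particular the hypothesis passes to $L/N$, with $r$ and $9c_1$ in
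place of $j$ and $c_1$. If $N\subseteq S^{O(j)}$, the conclusion lifts
back to $L$. We shall factor out three such subgroups.

By Theorem~\ref{bgt_thm} we may assume that $L$ has a normal nilpotent
subgroup $\Gamma$ whose index, class and number of generators are at
most $d$. Choose a transversal $X\subseteq S^d$ for $\Gamma$ with
$1\in X$. By Schreier's lemma, $S^{3d}\cap\Gamma$ generates $\Gamma$.

We claim that the commutator subgroup $N$ of $\Gamma$ lies in
$S^{O(j)}$. It is generated by commutators of weights $2,\ldots,d$ in
these generators, and hence by $S^{d'}\cap N$ for a constant $d'\ge2$.
If $N\not\subseteq S^r$ and $\bar S^r\ne L/N$, then
Observation~\ref{growth_obs} bounds the left side of (\ref{quot_eq})
below by $\frac r3\cdot\frac13\floor{r/d'}$, a contradiction. So we may
suppose that $\bar S^r=L/N$. By multilinearity, each element of the
$i$th lower central factor of $\Gamma$, for $2\le i\le d$, is a product
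of at most $d^{i-1}$ commutators of weight $i$. Their entries matter
only modulo $N$, so they can be taken in $S^r$. This proves the claim,
and we may now assume that $\Gamma$ is abelian.

Let $D$ be the union of the conjugates of $S^{3d}\cap\Gamma$. Then
$D\subseteq S^{5d}$ and $S\subseteq DX$, so Theorem~\ref{tv_thm} applies
with $l=\floor{j/(5d)}$. Since $D$ is symmetric, it gives
$R\subseteq D^{2l}$ and $D^l\subseteq R^{2M_0}$. Writing $M=4M_0$ and
$Q=R^{2M_0}$, and renaming $\ell$, we have
$$
   D^l\subseteq Q=\{u^i:|i|\le\ell\}K\subseteq D^{Ml}.
$$
Thus $\Gamma=\gen uK$, and all conjugates of $Q$ lie in $Q^M$. Let
$q\le\infty$ be the order of $u$ modulo $K$. If $q\le4M^2\ell$, then
$L\subseteq S^{O(j)}$ and the trivial frame will do. Assume
$q>4M^2\ell$.

If $z,z^2,\ldots,z^s\in Q^M$, then $z\in u^aK$ with $s|a|\le M\ell$.
Indeed, choose $|a|\le M\ell$; since $q>3M\ell$, induction gives
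$|ia|\le M\ell$ for all $i\le s$. Applying this to conjugates of
elements of $K$, with $s$ large, shows that $K$ is normal in $L$. We
factor it out. Applying it with $s=\ell$ shows that each $z\in L$
conjugates $u$ to some $u^a$ with $|a|\le M$. The exponents for $z$ and
$z^{-1}$ have product $1$ modulo $q$, and hence in $\zet$. Therefore
$zuz^{-1}=u^{\eps(z)}$ with $\eps(z)=\pm1$.

For $x,y\in X$ write $xy=u^{b(x,y)}(x*y)$ with $x*y\in X$. As
$u^{b(x,y)}\in D$, we may take $|b(x,y)|\le\ell$. Associativity gives
$$
   b(x,y)+b(x*y,w)=\eps(x)b(y,w)+b(x,y*w)
$$
modulo $q$, and hence in $\zet$. Let $f(x)$ be the average of $b(x,w)$
over $w\in X$. Then $|f(x)|\le\ell$ and
$b(x,y)+f(x*y)=\eps(x)f(y)+f(x)$. Consequently $L$ acts by isometries on
$\er/q\zet$ (on $\er$ if $q=\infty$), with $u^ix$ acting as
$$
   \xi\mapsto\eps(x)\xi+i+f(x).
$$
Let $\|z\|$ be the distance by which $z$ moves $0$. Then
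$\|z\|\le2\ell$ for $z\in S$, and every $z$ with $\|z\|\le6\ell$ lies in
$Q^7X\subseteq S^{O(j)}$. In particular the kernel of the action is
finite.

The values of $f$ are rational, so the translations which occur are the
multiples of some $\delta\in(0,1]$. Let $g$ act as translation by
$\delta$. If reflections occur, choose $t\in S$ acting as one. Together
with the kernel, these elements define a frame. For
$v=\floor{4\ell/\delta}$ we have $S\subseteq[-v,v]$, and
$\|z\|\le6\ell$ on $[-v,v]$, as required.
\end{proof}

Given a frame, we write $q\le\infty$ for the order of $g$ modulo $K$.
Note that $Bg^iB\subseteq g^iB\cup g^{-i}B$. A finite set $T\subseteq L$
is \emph{labelled} if each $a\in T$ is assigned an integer $\phi(a)$
with $a\in g^{\phi(a)}B$. Let $\sigma^+$ and $-\sigma^-$ be the sums of
the positive and of the negative labels, and put
$\sigma=\sigma^++\sigma^-$. The \emph{hull} of $T$ is
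$[-\sigma^-,\sigma^+]$ in a cyclic frame and $[-\sigma,\sigma]$ in a
dihedral one. It contains $\Pi(T)$.

The hull is \emph{proper} if the cosets $g^iB$ in its definition are
distinct. A hull which is not proper equals $L$, and the same set is a
proper hull in the trivial frame with all labels zero. As each label is
used at most $|B|$ times, (\ref{F_eq}) yields the following.

\begin{observation}\label{hull_obs}
Let $T$ have a proper hull $Q$, and put $e=|T\setminus B|$. Then
$|Q|\ge e|B|$ and $|Q|\ge\frac14e^2+\frac12e|B|$. In a dihedral frame,
$|Q|\ge\frac12e^2+e|B|$.
\end{observation}

\begin{lemma}\label{greedy_lem}
Let $A,Z\subseteq G$ be finite and nonempty, with $|A|=n$ and
$|Z\,\Pi(A)Z|\le p$. Then there are a frame with $L\le\gen A$ and a
labelled set $T\subseteq A$ with proper hull $Q$, such that
$xQy\subseteq Z\,\Pi(A)Z$ for some $x,y\in G$ and
$$
   |A\setminus T|=O\bigl(\sqrt{p/n}+\log(1+n/|Z|)\bigr).
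$$
\end{lemma}

\begin{proof}
Fix $M\ge1$ with $M^2\ge4/c_1$, and put $\eta=1/(10(2MM_1+1))$. For a
finite set $X$ let $\rho(X)=\max\{1,\sqrt{|X|/n}\}$. Start with $X=Y=Z$
and $T=A$, and apply the following moves for as long as possible.
\begin{itemize}
\item If $a\in T$ and $|Xa\setminus X|>\eta|X|/\rho(X)$, replace $X$ by
$X\cup Xa$ and delete $a$ from $T$.
\item If $a\in T$ and $|aY\setminus Y|>\eta|Y|/\rho(Y)$, replace $Y$ by
$Y\cup aY$ and delete $a$ from $T$.
\end{itemize}
Throughout, $X\,\Pi(T)Y\subseteq Z\,\Pi(A)Z$. A move of the first kind
multiplies $|X|$ by at least $1+\eta$ while $|X|<n$, and afterwards
increases $\rho(X)$ by at least $\eta/3$. The same holds for $Y$, so the
number of moves obeys the stated bound. If we end with $|T|<n/2$, then
$n$ obeys it too, and we may take $T=\emptyset$ and $Q=\{1\}$.

Otherwise put $S=T\cup T^{-1}\cup\{1\}$, $\rho=\min\{\rho(X),\rho(Y)\}$
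and $j=\ceil{M\rho}$. By subadditivity,
\begin{equation}\label{inv_eq}
 |Xz\setminus X|\le\tfrac1{10}|X|\quad\mbox{and}\quad
 |zY\setminus Y|\le\tfrac1{10}|Y|\qquad(z\in S^{M_1j+1}).
\end{equation}
Observation~\ref{eh_obs} gives
$|S^j|\le2\min\{|X|,|Y|\}\le2n\rho^2\le c_1j^2|S|$. Take the frame and
the integer $v$ from Lemma~\ref{frame_lem}, and give $T$ labels of
absolute value at most $v$.

If the frame is dihedral, we adjust it. Call the elements of $T$ outside
$\gen gK$ \emph{reflections}; there is at least one. Delete one if
necessary to make their number odd. Take as the new $t$ a reflection of
median label, and subtract that label from the labels of all
reflections. Pair the other reflections as $a,a'$ with
$\phi(a)\ge0\ge\phi(a')$, so that $aa'\in g^{|\phi(a)|+|\phi(a')|}K$.
Each such product, and each element of $T\cap\gen gK$, lies in a coset
$g^sK$ with $|s|\le2v$, and these numbers $|s|$ sum to $\sigma$. Placing
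such a factor before $t$, omitting it, or placing it after $t$
contributes $s$, $0$ or $-s$ to the exponent of $g$. Hence $\Pi(T)$
meets $g^sB$ for a sequence of integers $s$ running from $-\sigma$ to
$\sigma$ in steps of at most $2v$. In a cyclic frame the same is clear,
from $-\sigma^-$ to $\sigma^+$.

In both cases $W=[-v,v]$ lies in $S^{M_1j+1}$. Summing (\ref{inv_eq})
over $W$, we find $x\in X$ and $y\in Y$ such that each of the conditions
$xw\in X$ and $wy\in Y$ fails for at most $\frac1{10}|W|$ elements
$w\in W$.

Let $z$ belong to the hull $Q$ of $T$. There are integers $s,i$ and an
element $u\in\Pi(T)\cap g^sB$ with $z\in g^{s+i}B$ and $|i|\le v$.
Consider the elements $w\in g^lK$ with $|l|\le v$ and $|i-l|\le v$.
There are at least $|K|\min\{q,v+1\}\ge\frac14|W|$ of them. For each,
both $w$ and $w'=u^{-1}w^{-1}z\in Bg^{i-l}B$ lie in $W$. As
$w\mapsto w'$ is injective, some $w$ satisfies both $xw\in X$ and
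$w'y\in Y$. Thus $xzy=(xw)u(w'y)\in X\,\Pi(T)Y$. Finally, if $Q$ is not
proper, we pass to the trivial frame.
\end{proof}

A suitable choice of $Z$ removes the logarithm.

\begin{lemma}\label{structure_lem}
Let $|A|=n\ge1$ and $|\Pi(A)|=p$. There are a frame with $L\le\gen A$
and a labelled set $T\subseteq A$ with proper hull $Q$, such that
$|A\setminus T|=O(\sqrt{p/n})$ and $xQy\subseteq\Pi(A)$ for some
$x,y\in G$.
\end{lemma}

\begin{proof}
If $n$ is bounded or $p\ge n^{3/2}$, apply Lemma~\ref{greedy_lem} with
$Z=\{1\}$. So let $n$ be large and $p<n^{3/2}$. Start with $U=A$, and
whenever a proper subgroup of $\gen U$ misses at most $n^{4/5}$ elements
of $U$, delete those elements. Each such step at least halves
$|\Pi(U)|$, since a deleted letter translates the new set of words to a
disjoint one. Hence we finish with $|U|\ge n/2$.

Put $Z=\gen U$. Two applications of Lemma~\ref{cover_lem} give disjoint
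sets $R_1,R_2\subseteq U$ of size $O(n^{3/4})$ with
$\Pi(R_1)=\Pi(R_2)=Z$. The set $A'=A\setminus(R_1\cup R_2)$ satisfies
$Z\,\Pi(A')Z\subseteq\Pi(A)$. As $|Z|\ge n/2$, Lemma~\ref{greedy_lem}
provides $T\subseteq A'$ with $|A'\setminus T|=O(\sqrt{p/n})$ and with
a hull of the required kind.

By Observation~\ref{hull_obs}, $|T\setminus B|\le2\sqrt p$. So the
subgroup $B\cap Z$ misses only $O(n^{3/4})$ elements of $U$, which
forces $Z\le B$. We may therefore add $R_1\cup R_2$ to $T$ with label
zero, leaving the hull unchanged.
\end{proof}

We now turn to the stabilizer. Call $A$ \emph{irredundant} if
$\Pi(A\setminus\{a\})\ne\Pi(A)$ for every $a\in A$. We shall bound the
number of elements such a set can have in a subgroup. First comes a
simple count; for a sharper abelian form of its first assertion, see Lev
\cite{Lev}.

\begin{lemma}\label{dense_lem}
Let $K$ be a finite group, and let $U\subseteq K$ satisfy
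$|U|\ge\frac12|K|+3$. Then every element of $K$ is a word in $U$ of
length three. Moreover, every left coset of a subgroup of index $d$
contains a word in $U$ of length at most $\min\{3,\frac23d\}$.
\end{lemma}

\begin{proof}
Each element of $K$ has at least $2|U|-|K|\ge6$ representations $ab$
with $a,b\in U$. So it has at least $6|U|$ representations $abc$, of
which at most $3|U|$ repeat a letter. This proves the first assertion,
and the second for $d\ge5$. For $d=1$ use the empty word, and for $d=2$
a single letter. For $d\in\{3,4\}$, at least $\frac64|K|>|U|$ pairs
$(a,b)$ have their product in the given coset, so one has $a\ne b$.
\end{proof}

\begin{lemma}\label{rewrite_lem}
Let $A$ be irredundant and let $K$ be a finite subgroup. Put $V=A\cap K$
and $N=|\Pi(A)|/|K|$.
\begin{enumerate}
\item If $V\ne\emptyset$, there is $U\subseteq V$ with
$|V\setminus U|\le N+1$ and $\Pi(U)\ne K$.
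\item $|V|<\frac12|K|+\frac23N+7$.
\item If $K$ is a normal subgroup of $L\le G$, then
$|V|<\frac12|K|+3|A\setminus L|+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $V\ne\emptyset$. Fix $a\in V$ and
$z\in\Pi(A)\setminus\Pi(A\setminus\{a\})$.

Suppose that part 3 fails. The letters outside $L$ cut a word for $z$
into at most $|A\setminus L|+1$ blocks. By normality, we can delete all
letters of $V$ from a block at the cost of one factor from $K$ at its
end. Lemma~\ref{dense_lem} expresses these factors in turn, each by
three new letters of $V\setminus\{a\}$. This contradicts the choice
of $z$.

For the other parts write $z=k_0b_1k_1\cdots b_sk_s$, where the $k_i$
are arbitrary elements of $K$, the $b_i$ are distinct elements of
$A\setminus K$, and $s$ is minimal. Put $z_i=k_ib_{i+1}\cdots b_sk_s$.
By minimality, the double cosets $D_i=Kz_iK$ for $0\le i\le s$ are
distinct. Let $d_i=|D_i|/|K|$.

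Suppose that part 1 fails and put $\theta=1$, or that part 2 fails and
put $\theta=\frac23$. We prove by downward induction on $i$ that
$D_i\subseteq\Pi(A\setminus\{a\})$, and that $z_iK$ contains a word
$w_i$ made of $b_{i+1},\ldots,b_s$ and at most $\theta(d_i+\cdots+d_s)$
letters of $V\setminus\{a\}$. The case $i=0$ is then a contradiction.

Let $w=b_{i+1}w_{i+1}$, or let $w$ be empty if $i=s$. Then $D_i=KwK$. By
the induction hypothesis, $d=d_{i+1}+\cdots+d_s$ is at most $N$, and the
set $U$ of letters of $V\setminus\{a\}$ absent from $w$ satisfies
$|V\setminus U|\le\theta d+1$. Fix a left $K$-coset $C\subseteq D_i$. It
suffices to find a word $u$ in $U$, of length at most $\theta d_i$, such
that $uwK=C$ and the remaining letters of $U$ represent all of $K$.

If part 2 fails, then $|U|\ge\frac12|K|+6$. The elements $u\in K$ with
$uwK=C$ form a left coset of $K\cap wKw^{-1}$, which has index $d_i$ in
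$K$. So Lemma~\ref{dense_lem} gives both requirements.

If part 1 fails, then $\Pi(U)=K$. Take a shortest word $u$ in $U$ with
$uwK=C$. Let $l$ be its length and $u_j$ its suffix of length $j$. The
cosets $u_jwK\subseteq D_i$, for $0\le j\le l$, are distinct, as
otherwise a segment of $u$ could be deleted. In particular $l<d_i$. For
$j\le N-d$, the letters of $U$ outside $u_j$ still represent all of $K$,
so $u_jwK\subseteq\Pi(A)$. If $l\ge\floor{N-d}$, then $\Pi(A)$ would
contain $d+\floor{N-d}+1>N$ left $K$-cosets. Hence $l<N-d$, and $u$ is
as required.
\end{proof}

The next two lemmas concern a sequence of irredundant sets $A$, in
varying groups, for which
\begin{equation}\label{seq_eq}
   n=|A|\to\infty,\qquad p=|\Pi(A)|\le\bigl(\tfrac14+o(1)\bigr)n^2 .
\end{equation}
Assertions are meant for large $n$, and we pass to subsequences freely.

\begin{lemma}\label{subgroup_lem}
Assume {\rm(\ref{seq_eq})}. If $K$ is a subgroup with $|K|\le n^{3/2}$
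and $|A\setminus K|\le p/|K|+o(n)$, then $|K|<0.6\,n$.
\end{lemma}

\begin{proof}
Suppose $|K|\ge0.6\,n$, and put $K_0=K$. While $|K_i|>1.4\,n$, apply
part~1 of Lemma~\ref{rewrite_lem} to $K_i$, and then
Lemma~\ref{cover_lem} to the resulting set $U$. This gives a proper
subgroup $K_{i+1}<K_i$ with
$$
   |A\setminus K_{i+1}|\le|A\setminus K_i|+p/|K_i|+1+30\,n^{3/4}.
$$
The chain ends at some $K_s$ with $s=O(\log n)$. By induction we have,
uniformly in $i<s$,
$$
   |A\setminus K_{i+1}|\le2p/|K_i|+o(n)\le p/|K_{i+1}|+o(n).
$$
If $s\ge1$, the first inequality gives
$|K_s|\ge n-2p/(1.4\,n)-o(n)>0.6\,n$. So in every case $|K_s|=\gamma n$
with $0.6\le\gamma\le1.4$. Part 2 of Lemma~\ref{rewrite_lem} now yields
$$
   1-\frac1{4\gamma}\le\frac\gamma2+\frac1{6\gamma}+o(1).
$$
This is impossible, since the convex function
$\frac\gamma2+\frac5{12\gamma}$ is less than $0.998$ at both $0.6$ and
$1.4$.
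\end{proof}

\begin{lemma}\label{stability_lem}
Assume {\rm(\ref{seq_eq})}. Then $p=(\frac14+o(1))n^2$, and there is a
cyclic frame with $k=|K|=o(n)$ and $kq\ge(\frac14-o(1))n^2$, in which
$A$ differs from $[-v,v]$ in $o(n)$ elements, where $v=\floor{n/(2k)}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{structure_lem} to $A$. If the base has $|B|>n^{3/2}$,
then it misses only $O(\sqrt n)$ elements of $A$, by
Observation~\ref{hull_obs}. In that case part 1 of
Lemma~\ref{rewrite_lem} gives $U\subseteq A\cap B$ with $\Pi(U)\ne B$,
at the cost of $O(\sqrt n)$ further elements, and we apply
Lemma~\ref{structure_lem} to $U$. The new base lies in $B$ and has at
most $|\Pi(U)|<|B|$ elements. After $O(\log n)$ such rounds we have a
frame with $|B|\le n^{3/2}$, and a labelled set $T\subseteq A$ with
$|A\setminus T|=o(n)$ whose hull is proper and has size at most $p$.

Put $e=|T\setminus B|$. Since $e|B|\le p$, Lemma~\ref{subgroup_lem}
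gives $|B|<0.6\,n$. If the frame were dihedral, then
$e+|B|\ge n-o(n)$ would imply
$$
 p\ge\tfrac12\bigl((e+|B|)^2-|B|^2\bigr)\ge(0.32-o(1))n^2 .
$$
So it is cyclic. Part 3 of Lemma~\ref{rewrite_lem} gives
$e\ge n-\frac12k-o(n)$, and hence
$$
 p\ge\tfrac14\bigl((e+k)^2-k^2\bigr)
  \ge\tfrac14n^2+\tfrac14k\bigl(n-\tfrac34k\bigr)-o(n^2).
$$
As $k<0.6\,n$, we conclude that $k=o(n)$.

Let $n_j$ count the elements $a\in T$ with $|\phi(a)|>j$. Then
$n_j\ge|T|-(2j+1)k$, so
$$
 \min\{p,kq\}\ge k\sigma\ge k\sum_{j=0}^vn_j
 \ge\bigl(\tfrac14-o(1)\bigr)n^2 .
$$
Suppose that $n_v\ge\delta n$ for a fixed $\delta>0$. For
$(1-\frac\delta2)v\le j\le v$, the number $n_j\ge n_v$ then exceeds our
estimate by at least $\frac\delta2n-o(n)$. This adds
$(\frac18\delta^2-o(1))n^2$ to the lower bound, contrary to
(\ref{seq_eq}). Thus $n_v=o(n)$. Since $[-v,v]$ has $n+o(n)$ elements,
the lemma follows.
\end{proof}

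We are ready for the exact count.

\begin{lemma}\label{exact_lem}
There are $\eps>0$ and $m_1$ with the following property. Let
$H=\stab(\Pi(A))$, $h=|H|$ and $m=|A\setminus H|\ge m_1$. If
$|\Pi(A)|\le(\frac14+\eps)m^2$, then $|\Pi(A)|\ge F(h,m)$, and equality
implies {\rm(\ref{ext_eq})} for some $u$ and some $g$ normalizing $H$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $m\to\infty$ and
$p\le(\frac14+o(1))m^2$, where $P=\Pi(A)$ and $p=|P|$. If
$\Pi(A\setminus\{a\})=P$, then $aP$ and $Pa$ lie in $P$, so $a\in H$.
Deleting $a$ changes none of $P$, $H$ and $A\setminus H$, so we may
assume that $A$ is irredundant. Now Lemma~\ref{stability_lem} applies,
and we adopt its notation. It shows that $m=n-o(n)$, $v\to\infty$ and
$q/v\to\infty$. Give each element of $A\cap L$ a label of least absolute
value.

Put $A^+=A\cap[1,v]$, $A^-=A\cap[-v,-1]$ and $w=\ceil{v/10}$. If
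$w\le i\le v+w$, then each element of $g^{-i}K$ is a product of two
elements of $[-v,-1]$ in at least $k(w-1)=(\frac1{20}+o(1))n$ ways. Only
$o(n)$ of these use an element outside $A$, and at most $k$ have equal
factors. So $g^{-i}K\subseteq\Pi(A^-)$, and likewise
$g^iK\subseteq\Pi(A^+)$.

Let $\tau^+$ and $-\tau^-$ be the sums of the labels of $A^+$ and $A^-$.
For $0\le i\le\tau^+-w$, some word in $A^+$ lies in $g^sK$ with
$w\le s-i\le v+w$. Following it by words in $A^-$ produces all of
$g^iK$. By symmetry,
$$
   J_0=[-\tau^-+w,\ \tau^+-w]\subseteq\Pi(A^+\cup A^-).
$$
Since $k\tau^\pm=(\frac18+o(1))n^2$ and $kq\ge(\frac14-o(1))n^2$, we
have $|J_0|>\frac12p$.

If $a$ lies in $H$ or in $A\setminus(A^+\cup A^-)$, then
$J_0a\subseteq P$, so $J_0a$ meets $J_0$. Hence $a\in g^iK$ for some $i$
with $|i|\le\tau^++\tau^--2w$. In particular $A$ and $H$ lie in $L$, and
$P\ne L$ because $m>0$. From now on $\sigma^\pm$ and $\sigma$ refer to
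all of $A$. Multiplying $J_0$ by $\{1,a\}$ for each remaining $a\in A$
extends it without gaps, so
$$
   J=[-\sigma^-+w,\ \sigma^+-w]\subseteq P .
$$
As $J\ne L$, its cosets are distinct, and therefore
\begin{equation}\label{count_eq}
   p\ge k(\sigma-2w+1)\ge k\sigma-\tfrac1{10}n-k .
\end{equation}
Moreover $H\le K$. Indeed, consecutive powers of $g$ either exhaust
$L/HK$ or are distinct in it. So $HK\ne K$ would give $JH=L$ or
$|JH|\ge2|J|>p$, whereas $JH\subseteq P$.

Suppose first that $H\ne K$. Every $K$-coset meeting $P$ contains a word
in $A\setminus K$. Hence $H\,\Pi(A\cap K)\ne K$, since otherwise $P$
would be a union of $K$-cosets and $K$ would stabilize it. Put
$\beta=|K\setminus(A\cup H)|$. The set $H\,\Pi(A\cap K)$ misses a whole
right $H$-coset in $K$, so $\beta\ge h$. Lemma~\ref{dense_lem} gives
$|A\cap K|<\frac12k+3$, so $k<2\beta+2h+6\le10\beta$. In particular
$k^2=o(n\beta)$. With $e=|A\setminus K|=m-(k-h-\beta)$ we have
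$$
 k\sigma\ge\tfrac14e^2+\tfrac12ek
   =\tfrac14m^2+\tfrac12m(h+\beta)-O(k^2).
$$
Now (\ref{F_eq}) and (\ref{count_eq}) give
$p-F(h,m)\ge\frac12m\beta-\frac1{10}n-o(n\beta)>0$.

Thus $H=K$. Each nonzero label occurs at most $h$ times, so
$\sigma\ge\sigma_*=\sum_{i=1}^m\ceil{i/(2h)}$, with equality only if
(\ref{ext_eq}) holds. Suppose that some $i$ with $1\le|i|\le w$ is not a
label. Some label exceeds $v/2$, and replacing it by $i$ preserves the
bound on multiplicities. Hence $\sigma\ge\sigma_*+v/2-w$, and
(\ref{count_eq}) gives $p>h(\sigma_*+1)=F(h,m)$.

So all of $\pm1,\ldots,\pm w$ are labels. By multiplying all letters of
positive label, with at most one omitted, we meet $g^{\sigma^+-i}K$ for
each $0\le i\le w$. The negative end is the same. As $P$ is a union of
$K$-cosets, $P=[-\sigma^-,\sigma^+]\ne L$. Therefore
$p=h(\sigma+1)\ge F(h,m)$, with equality only if (\ref{ext_eq}) holds.
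In no case was $A$ a counterexample.
\end{proof}

Both theorems now follow quickly.

\begin{proofof}{Theorem~\ref{structure_thm}}
The empty set is trivial. Otherwise apply Lemma~\ref{structure_lem}, and
recall that the hull of $T$ is a progression containing $\Pi(T)$.
\end{proofof}

\begin{proofof}{Theorem~\ref{main_thm}}
Put $P=\Pi(A)$, $p=|P|$ and $h=|H|$. By (\ref{F_eq}) we have
$F(h,m)\ge h+\frac14m(m+2)$, so Lemma~\ref{exact_lem} settles the case
$p\le(\frac14+\eps)m^2$. Assume that $p>(\frac14+\eps)m^2$. If $h\le cm$
and $c$ is small, then $F(h,m)\le h+\frac14(m+h)^2<p$. This proves the
second assertion.

For the first, put $N=p/h$, and choose a shortest word in each of the
$N$ right $H$-cosets in $P$. The prefixes of such a word lie in distinct
right cosets, so it has fewer than $N$ letters. If $a\in A$ occurs in
none of the chosen words $u$, then $Hua\subseteq P$ for each of them,
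and so $Pa=P$. Together with the same argument for left cosets, this
shows that $m\le2N^2$. Consequently, for large $m$,
$$
 p-h\ge\bigl(1-\sqrt{2/m}\,\bigr)\bigl(\tfrac14+\eps\bigr)m^2
    >\tfrac14m(m+2),
$$
as required.
\end{proofof}

\end{document}
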